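# The integrands of corrected Newton–Côtes integrals

Claude

*Autonomous unpublished manuscript*

Nourdin and Simon showed that Newton–Côtes functionals corrected by Lévy areas converge to an integral $\int f(y)\,\mathrm dx$ when $x,y$ are real Hölder paths and $f$ is smooth enough. We determine, for every pair of Hölder indices, exactly which functions $f$ have this property. The criterion is a condition of polynomial approximation, tested on monotone Lipschitz functions. We then find, in every dimension, all the Besov spaces whose elements can be integrated. The critical Sobolev spaces with exponent $1<p<\infty$ are among them precisely when the critical order of smoothness is not an integer.

## 1. Introduction

A differential equation driven by a fractional Brownian motion, or by any other Hölder signal, only makes sense once one has defined integrals of the form

$$\int_0^t f(y_s)\,\mathrm dx_s,\qquad x\in \mathrm C^\alpha,\quad y\in \mathrm C^\beta. \tag{1.1}$$

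Scaling singles out $\gamma=(1-\alpha)/\beta$ as the critical order of smoothness for $f$. The results closest to ours fall into three groups.

(a) The symmetric integral of Russo and Vallois [18] defines (1.1) by regularization, and Gradinaru *et al.* [8] replaced its trapezoidal rule by Newton–Côtes rules. Nourdin and Simon [16, Theorem 2.5] added a correction by Lévy areas. They obtained convergence for real paths when $\alpha=\beta>1/(2m+1)$ and $f\in\mathscr C^{2m}$. Regularized and rough integrals were later compared by Gomes *et al.* [7] and by Ohashi and Russo [17].

(b) The theories of Young [21], Lyons [14], Gubinelli [9] and Feyel and de La Pradelle [5] handle every $f$ of Hölder regularity strictly greater than $\gamma$. The endpoint sewing lemma of Friz and Seeger [6] reaches critical exponents when the errors are summable over scales. Estimating each scale separately leads to conditions of Dini type on $f$, such as $f\in B^\gamma_{\infty,1}$.

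(c) Less regularity is needed if the path is required to avoid the singularities of $f$; see Hinz, Tölle and Viitasaari [11]. Their estimates rest on the fractional Sobolev regularity of compositions. The underlying duality between Hölder integrators and $W^{1-\alpha,1}$ is studied by Bouafia [1].

We ask which functions $f$ are *admissible*, in the sense that the corrected functional converges for all paths and all Lévy areas. Theorem 2.4 gives a necessary and sufficient condition for real paths, which is the setting of [16], and for all $\alpha,\beta\in(0,1)$. The condition involves no integrator, no area and no oscillating path.

In the second part we let $y$ take values in $\mathbb R^d$ and settle the question on the Besov scale (Theorem 3.1). Summability over scales turns out to be unnecessary when $\gamma$ is not an integer, because a path cannot exploit the worst singularities of $f$ at all scales at once. For example, take $d=1$ and $\alpha=\beta=2/5$, so that $\gamma=3/2$. Every function of $H^2(\mathbb R)$ is admissible, although $H^2\not\subset B^{3/2}_{\infty,1}$ and some $\mathscr C^{3/2}$ functions are not admissible. For $\alpha=\beta=1/2$, in contrast, the critical space $H^{3/2}\cap\mathscr C^1$ contains non-admissible functions.

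Several of our tools are borrowed. The energy in Lemma 2.5 is a Besov norm for controlled paths, of the kind used in [6] and by Hairer and Labbé [10]. Lemma 2.9 starts from the three lattice trick, for which see Lerner and Nazarov [13]. Lemma 3.2 constructs a pointwise gradient in the sense of Koskela, Yang and Zhou [12], by the familiar counting device of charging the smaller half. The main new step is the comparison of a Hölder path with its monotone rearrangement, in both directions (Lemmas 2.8–2.10).

## 2. Admissible integrands

Fix $\alpha,\beta\in(0,1)$ and put

$$\gamma=\frac{1-\alpha}{\beta},\qquad n=\lfloor\gamma\rfloor,\qquad \kappa=\gamma-n,\qquad \sigma_k=\beta(\gamma-k)=1-\alpha-k\beta .$$

The letter $k$ denotes a nonnegative integer, so $0<\sigma_k<1$ when $k<\gamma$. We call the case $\kappa=0$ *resonant*. Let $\nu$ be a finite signed measure on $[0,1]$ that agrees with Lebesgue measure on polynomials of degree at most $n$. The Newton–Côtes measures $\nu_m$ of [8, 16] qualify when $2m-1\ge n$.

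The paths $x\in\mathrm C^\alpha$ and $y\in\mathrm C^\beta$ are defined on $[0,1]$, with values in $\mathbb R$ and $\mathbb R^d$. Time arguments larger than $1$ are replaced by $1$. We write $\mathscr D$ for the set of closed dyadic subintervals of $[0,1]$, and $T_j(t)$ for the one of length $2^{-j}$ that contains $t$. The parent of $T$ is $\widehat T$, and sums involving parents omit the root. Concentric dilates are written $3I$, $CI$, and so on. Constants $C,c>0$ may depend on the fixed data, including the paths.

Let $\mathscr P$ be the space of polynomials on $\mathbb R^d$ of degree at most $n$, and let $P^{(k)}$ denote the $k$th differential. Set

$$\|P\|_{a,h}=\sum_{k=0}^n h^{1-\sigma_k}|P^{(k)}(a)|,\qquad \|P\|_T=\|P\|_{y_s,t-s}\quad\text{for }T=[s,t].$$

For $|a-b|=O(h^\beta)$ and $h\le h'$, Taylor's formula and the definition give

$$\|P\|_{b,h}\le C\|P\|_{a,h},\qquad (h/h')^{1-\sigma_n}\|P\|_{a,h'}\le\|P\|_{a,h}\le (h/h')^{\alpha}\|P\|_{a,h'}. \tag{2.2}$$

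The integral of $P$ along a chord is $L_{st}(P)=(x_t-x_s)\int_0^1P(y_s+\theta(y_t-y_s))\,\mathrm d\theta$.

***Definition 2.1.*** *A Lévy area for $(x,y)$ is a family of linear forms $A_{st}$ on $\{P':P\in\mathscr P\}$ such that, for $r\le s\le t$ and $P\in\mathscr P$,*

$$(A_{rs}+A_{st}-A_{rt})(P')=-(L_{rs}+L_{st}-L_{rt})(P), \tag{2.3}$$

$$|A_{st}(P')|\le C\sum_{k=1}^n(t-s)^{\alpha+k\beta}|P^{(k)}(y_s)|. \tag{2.4}$$

***Definition 2.2.*** *Let $f\in\mathscr C^n(\mathbb R^d)$ and let $F_s\in\mathscr P$ be its Taylor polynomial at $y_s$. The corrected Newton–Côtes functional is*

$$\mathcal I_\varepsilon(t)=\frac1\varepsilon\int_0^t\Big[(x_{s+\varepsilon}-x_s)\int_0^1f\big(y_s+\theta(y_{s+\varepsilon}-y_s)\big)\,\nu(\mathrm d\theta)+A_{s,s+\varepsilon}(F_s')\Big]\mathrm ds. \tag{2.5}$$

*We call $f$ admissible if $\mathcal I_\varepsilon(1)$ has a finite limit as $\varepsilon\downarrow0$ for all $x\in\mathrm C^\alpha$, all $y\in\mathrm C^\beta$ and every Lévy area for $(x,y)$.*

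***Remarks 2.3.*** (a) Put $X_{st}(P)=L_{st}(P)+A_{st}(P')$. Then (2.3) and (2.4) say that $X$ is additive in the interval and that $|X_T(P)|\le C\|P\|_T$ for every interval $T$. Such families form a Banach space $\mathfrak X(y)$, normed by the best constant. Every $X\in\mathfrak X(y)$ arises in this way, with $x_t=X_{0t}(1)$.

(b) For $d=1$, Green's formula turns (2.3) into the triangle relation of [16]. For $\alpha=\beta\in(1/3,1/2]$ and $\nu=\nu_1$, the areas and the functional are exactly those of [16]. For $m\ge2$, that paper imposes the bound $O(|t-s|^{2m\alpha})$ in all degrees, which is stronger than (2.4). Its corrections of degree at least $n$ are negligible, since they only occur when $2m\alpha>1$. It also weights the $k$th correction by $1/(k+1)!$. We use the Taylor coefficient $1/k!$, for which the bracket in (2.5) equals $X_{s,s+\varepsilon}(f)$ when $f\in\mathscr P$.

(c) Outside resonance every pair $(x,y)$ has a Lévy area, as in the theorem of Lyons and Victoir [15]. Indeed, expand $\dot x=x_1-x_0+\sum_T\xi_Th_T$ in Haar functions with values $0,\pm1$, so that $|\xi_T|\le C|T|^{\alpha-1}$. Set

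$$X_S(P)=(x_1-x_0)|S|P(y_0)+\sum_{T\in\mathscr D}\xi_TP(y_{\min T})\int_Sh_T .$$

At most two intervals $T$ of each length contribute. By (2.2), each gives at most $C\min\{(|T|/|S|)^\alpha,(|S|/|T|)^{\sigma_n}\}\|P\|_S$.

For a nondecreasing Lipschitz function $u$ and an interval $I$, define

$$\ell_u(I)=|I|^\beta\sup_{s<t\text{ in }I}\frac{u_t-u_s}{(t-s)^\beta}.$$

This quantity increases with $I$ and is at least the length of $u(I)$. Negative powers of $0$ are infinite, and $\infty\cdot0=0$. Our main result is the following.

**Theorem 2.4.** *Let $\alpha,\beta\in(0,1)$ and $f\in\mathscr C^n(\mathbb R)$. The following are equivalent.*

(i) *The function $f$ is admissible.*

(ii) *For every nondecreasing Lipschitz $u:[0,1]\to\mathbb R$ there are polynomials $P_I\in\mathscr P$, $I\in\mathscr D$, such that*

$$\sum_{I\in\mathscr D}\ \sum_{k<\gamma}\ell_u(I)^{k-\gamma}\int_I\big|(f-P_I)^{(k)}(u_s)\big|\,\mathrm ds<\infty \tag{2.6}$$

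*and, if $\gamma$ is an integer,*

$$\sum_{I\in\mathscr D}|I|\,\big|P_I^{(n)}-P_{\widehat I}^{(n)}\big|<\infty. \tag{2.7}$$

*When they hold, $\mathcal I_\varepsilon$ converges uniformly on $[0,1]$ for all $(x,y,A)$, and the limit does not depend on $\nu$.*

Outside resonance, $P_I$ can be optimized separately on each interval. Condition (ii) then asks for the convergence of an explicit series of best approximation errors. These errors are measured in $L^1$ of the probability measure whose quantile function is $u$.

The proof goes through the simpler functional $\mathcal J_\varepsilon(t)=\varepsilon^{-1}\int_0^tX_{s,s+\varepsilon}(F_s)\,\mathrm ds$. Since $\nu$ is exact in degree $n$,

$$\sup_t|\mathcal I_\varepsilon(t)-\mathcal J_\varepsilon(t)|\le \frac C\varepsilon\int_0^1|x_{s+\varepsilon}-x_s|\sup_{[y_s,y_{s+\varepsilon}]}|f-F_s|\,\mathrm ds. \tag{2.8}$$

This tends to $0$ if $f^{(n)}$ has locally a modulus of continuity $o(r^\kappa)$, which is always so at resonance.

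Given $y$, let $\mathscr A$ be the space of $\mathscr P$-valued functions of the form

$$\sum_{T\in\mathscr D}Q_T\mathbf 1_T,\qquad Q_T\in\mathscr P,\qquad\sum_T\|Q_T\|_T<\infty, \tag{2.9}$$

normed by the infimum of the last sum. Since $|T|\,\|Q\|_{0,1}\le C\|Q\|_T$, these series converge a.e. and in $L^1$, and $\mathscr A$ is a Banach space embedded in $L^1$.

We say that $f$ is *decomposable along $y$* if $F\in\mathscr A$. We say that it is *weakly decomposable along $y$* if some series (2.9) satisfies $f^{(k)}(y_t)=\sum_TQ_T^{(k)}(y_t)\mathbf 1_T(t)$ a.e. for all $k<\gamma$. Outside resonance the two notions are the same. We need six lemmas.

**Lemma 2.5.** (a) *If $f$ is decomposable along $y$, then $\mathcal J_\varepsilon$ converges uniformly for every $X\in\mathfrak X(y)$.*

(b) *Outside resonance, $f$ is decomposable along $y$ if and only if*

$$E(y):=\sum_{k=0}^n\int_0^1\!\!\int_0^1\frac{|(F_t-F_s)^{(k)}(y_t)|}{|t-s|^{1+\sigma_k}}\,\mathrm ds\,\mathrm dt<\infty .$$

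**Proof.** (a) If $T\cap[0,t]=[a,b]$, the term $Q\mathbf 1_T$ contributes

$$\frac1\varepsilon\int_a^bX_{s,s+\varepsilon}(Q)\,\mathrm ds=\frac1\varepsilon\int_0^\varepsilon X_{a+v,b+v}(Q)\,\mathrm dv .$$

This converges to $X_{ab}(Q)$, uniformly in $t$. By (2.2) it is at most $C\|X\|\,\|Q\|_T$ in absolute value: use the right side when $\varepsilon\le|T|$ and the left side otherwise. Dominated convergence for the series (2.9) concludes.

(b) The expression $E$ is a countably subadditive seminorm in $F$. By (2.2), its value at $Q\mathbf 1_T$ is at most

$$C\sum_k\int_T|Q^{(k)}(y_s)|\operatorname{dist}(s,\partial T)^{-\sigma_k}\,\mathrm ds\le C\|Q\|_T .$$

Conversely, let $\bar F_T$ be the mean of $F$ on $T$. Then $F=\sum Q_T\mathbf 1_T$ with $Q_{[0,1]}=\bar F_{[0,1]}$ and $Q_T=\bar F_T-\bar F_{\widehat T}$. If $T'$ is the sibling of $T$, then $Q_T=\frac12(\bar F_T-\bar F_{T'})$. So $\|Q_T\|_T$ is at most $C$ times the part of $E(y)$ coming from $T\times T'$. These squares have disjoint interiors. □

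For the rest of this section, $d=1$.

**Lemma 2.6.** *If $\mathcal I_\varepsilon(1)$ converges for every $X\in\mathfrak X(y)$, then $f$ is weakly decomposable along $y$.*

**Proof.** By the Banach–Steinhaus theorem, the limit $\Lambda(X)$ is a bounded linear form on $\mathfrak X(y)$. Up to its endpoints, any interval is a union of non-overlapping dyadic intervals, with at most two of each length. By (2.2), the norm of $X$ is therefore equivalent to $\sup_{T\in\mathscr D}\|X_T\|_T^*$, where the star denotes the dual norm.

Extend $\Lambda$ by the Hahn–Banach theorem to the $\ell^\infty$-sum of the spaces $(\mathscr P^*,\|\cdot\|_T^*)$, and restrict it to their $c_0$-sum. This yields $Q_T\in\mathscr P$ with $\sum\|Q_T\|_T<\infty$ such that $\Lambda(X)=\sum_TX_T(Q_T)$ whenever $\|X_T\|^*_T\to0$ as $|T|\to0$.

For $k<\gamma$ and a bounded measurable $\varphi$, take $X_{st}(P)=\int_s^t\varphi(r)P^{(k)}(y_r)\,\mathrm dr$. Then $\|X_T\|_T^*\le C|T|^{\sigma_k}$. The corresponding $x$ is Lipschitz, so (2.8) tends to $0$ and $\Lambda(X)=\int_0^1\varphi(r)f^{(k)}(y_r)\,\mathrm dr$. Since $\varphi$ is arbitrary, the claim follows. □

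By a *tree* we mean the intervals of a refining sequence of finite partitions of $[0,1]$, starting with $[0,1]$, in which every interval is at most half as long as its parent.

**Lemma 2.7.** *Let $f$ be weakly decomposable along $y$, with coefficients $Q_T$.*

(a) *For every tree $\mathscr S$, the polynomials $P_S=\sum_{T\supseteq S}Q_T$ satisfy*

$$\sum_{S\in\mathscr S}\sum_{k<\gamma}|S|^{-\sigma_k}\int_S|(f-P_S)^{(k)}(y_t)|\,\mathrm dt+\sum_{S\in\mathscr S}|S|\,|P_S^{(n)}-P_{\widehat S}^{(n)}|<\infty. \tag{2.10}$$

(b) *The function $f$ is decomposable along $y$.*

**Proof.** (a) A given $Q_T$ contributes to the first sum only when $S$ contains an endpoint of $T$ in its interior. These intervals form at most two nested sequences, so the contribution is at most

$$\sum_{k<\gamma}\sup_{t\in T}|Q_T^{(k)}(y_t)|\sum_S|S|^{-\sigma_k}\min(|S|,|T|)\le C\|Q_T\|_T .$$

It contributes to the second sum only when $S$ is maximal among the intervals of $\mathscr S$ contained in $T$. This gives at most $|T||Q_T^{(n)}|\le\|Q_T\|_T$.

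(b) Only the resonant case needs a proof. Write $Y$ for the indeterminate. Then, a.e.,

$$F_t-\sum_TQ_T\mathbf 1_T(t)=h(t)\frac{(Y-y_t)^n}{n!},\qquad h(t)=f^{(n)}(y_t)-\lim_jP^{(n)}_{T_j(t)},$$

and $h\in L^1$. We must show that $h(Y-y)^n\in\mathscr A$. Let $\theta_j(t)$ be $2^{j\beta}$ times the mean of $|y_r-y_s|$ over $T_j(t)^2$, and let $\Theta=\sum_j\theta_j$.

We first check that $h=0$ a.e. on $\{\Theta=\infty\}$. Put $g_j=(f-P_{T_j(t)})^{(n-1)}$. Since $\sigma_{n-1}=\beta$, part (a) for $\mathscr S=\mathscr D$ gives, for a.e. $t$,

$$\sum_j2^{j\beta}\,2^j\int_{T_j(t)}|g_j(y_s)|\,\mathrm ds<\infty .$$

If $h(t)\ne0$, then $|g_j'|\ge|h(t)|/2$ on the interval $y(T_j(t))$ for large $j$. Hence $|h(t)||y_r-y_s|\le2|g_j(y_r)|+2|g_j(y_s)|$ for $r,s\in T_j(t)$, and $\Theta(t)<\infty$.

Next, for $T\in\mathscr D$ of length $2^{-j}$ and $l\ge j$, set

$$B_l=\Big\{t\in T:\sum_{j\le i<l}\theta_i(t)\le1\Big\},\qquad T^\circ=\bigcap_lB_l,\qquad G_l=\mathbf 1_{B_l}(Y-\bar y_l)^n,$$

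where $\bar y_l(t)$ is the mean of $y$ on $T_l(t)$. Both $B_l$ and $B_{l+1}$ are unions of dyadic intervals of length $2^{-l}$, and $|\bar y_{l+1}-\bar y_l|\le2\cdot2^{-l\beta}\theta_l$. As $\alpha+n\beta=1$, we obtain

$$\|G_j\|_{\mathscr A}\le C|T|,\qquad\|G_{l+1}-G_l\|_{\mathscr A}\le C\int_{B_{l+1}}\theta_l+C|B_l\setminus B_{l+1}|.$$

Since $\sum_l\mathbf 1_{B_{l+1}}\theta_l\le1$, summation gives $\|\mathbf 1_{T^\circ}(Y-y)^n\|_{\mathscr A}\le C|T|$.

Finally, let $h_j=\sum_{|T|=2^{-j}}\big(2^j\int_Th\big)\mathbf 1_{T^\circ}$. These functions vanish on $\{\Theta=\infty\}$, converge to $h$ in $L^1$, and satisfy $\|h_j(Y-y)^n\|_{\mathscr A}\le C\|h\|_1$. Choose $j$ with $\|h-h_j\|_1\le\frac12\|h\|_1$ and repeat with $h-h_j$ in place of $h$. The resulting series converges in $\mathscr A$ to $h(Y-y)^n$. □

The next lemma turns a monotone function into a Hölder path that runs through each of its dyadic pieces about as often as possible.

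**Lemma 2.8.** *If $f$ is weakly decomposable along every $y\in\mathrm C^\beta$, then* (ii) *holds.*

**Proof.** We may assume that $u$ is not constant. The number $\lambda(I)=|I|\,\ell_u(I)^{-1/\beta}$ does not decrease when $I$ shrinks. If it is finite, let $N_I$ be the largest power of $3$ not exceeding $\lambda(I)/\lambda([0,1])$. Otherwise put $N_I=N_{\widehat I}$. Thus $N_I/N_{\widehat I}$ is always an odd integer.

We build a tree $\mathscr S$ containing, for each $I\in\mathscr D$, exactly $N_I$ intervals of length $|I|/N_I$. We call them the *passages over $I$*, and each is directed upwards or downwards. The root is an upward passage over $[0,1]$. A passage over $I$ is cut into halves, which are assigned to the two children of $I$ in the order given by its direction. The half assigned to the child $I'$ is cut into $N_{I'}/N_I$ equal passages over $I'$. Their directions alternate, starting and ending with that of the parent passage.

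Let $\phi_j$ map each passage of generation $j$ affinely onto its dyadic interval, in its direction. These maps are continuous and $|\phi_{j+1}-\phi_j|\le2^{-j}$. Their limit $\phi$ sends every passage $S$ over $I$ onto $I$, and endpoints to endpoints. It carries normalized Lebesgue measure on $S$ to that on $I$, because $\phi_j$ does so for all large $j$. Set $y=u\circ\phi$. For a passage $S$ over $I$,

$$|u(I)|\le C|S|^\beta,\qquad\text{and}\qquad |S|^\beta\le C\ell_u(I)\quad\text{if }\ell_u(I)>0. \tag{2.11}$$

We claim that $y\in\mathrm C^\beta$. First let $e$ be an endpoint of a passage and $t\ne e$ a point of that passage. Let $S$ be the smallest passage with endpoint $e$ that contains $t$. Its child $S'$ with endpoint $e$ is a passage over some $I'$. If $t$ lies in the half of $S$ containing $S'$, then $\phi(t),\phi(e)\in I'$ and $|t-e|\ge|S'|$. Otherwise $|t-e|\ge|S|/2$. In both cases (2.11) gives $|y_t-y_e|\le C|t-e|^\beta$.

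Now let $s<t$. They lie in different children of the smallest passage containing both. Let $e\le e'$ be the facing endpoints of these children. The increments over $[s,e]$ and $[e',t]$ have just been estimated. The interval $[e,e']$ is a union of passages over at most two dyadic intervals, so (2.11) gives $|y_{e'}-y_e|\le C(t-s)^\beta$. This proves the claim.

Apply Lemma 2.7(a) to $y$ and $\mathscr S$, and let $P_I$ be the average of $P_S$ over the passages over $I$. If $\ell_u(I)>0$, convexity and (2.11) give

$$\ell_u(I)^{k-\gamma}\int_I|(f-P_I)^{(k)}(u_s)|\,\mathrm ds\le C\sum_{S\text{ over }I}|S|^{-\sigma_k}\int_S|(f-P_S)^{(k)}(y_t)|\,\mathrm dt .$$

Every passage over $\widehat I$ contains the same number of passages over $I$. Hence

$$|I|\,|P_I^{(n)}-P_{\widehat I}^{(n)}|\le\sum_{S\text{ over }I}|S|\,|P_S^{(n)}-P_{\widehat S}^{(n)}| .$$

If $u$ is constant on $I$, modify $P_I$ so that its derivatives of order $k<\gamma$ agree with those of $f$ at that value. At resonance this can be done without changing $P_I^{(n)}$. Now (ii) follows from (2.10). □

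For the converse we need approximations on overlapping intervals. Put $I^*=23I$ and $\mathscr G=\{I\in\mathscr D:I^*\subset[0,1]\}$. Call two intervals of $\mathscr G$ *neighbours*, and write $I\sim I'$, if they are adjacent and of equal length, or if one is the parent of the other.

**Lemma 2.9.** *Assume* (ii), *and let $u$ be nondecreasing and Lipschitz. There are $P_I\in\mathscr P$, $I\in\mathscr G$, such that the means $a_k(I)$ of $|(f-P_I)^{(k)}\circ u|$ over $3I$ satisfy*

$$\sum_{I\in\mathscr G}\sum_{k<\gamma}|I|\,\ell_u(I^*)^{k-\gamma}a_k(I)<\infty \tag{2.12}$$

*and, at resonance,*

$$\sum_{I\sim I'}|I|\,|P_I^{(n)}-P_{I'}^{(n)}|<\infty. \tag{2.13}$$

**Proof.** Extend $u$ to $\mathbb R$ by constants. For $i=0,1,2$, let $\mathscr D^i$ consist of the intervals obtained from $[-i,3-i]$ by repeated bisection. Condition (ii) for $s\mapsto u_{3s-i}$ provides polynomials $P^i_J$ that satisfy (2.6), and (2.7) at resonance, on $\mathscr D^i$. Let $z^i_J$ be their $n$th derivatives.

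The endpoints of generation $j$ in $\mathscr D^i$ have the form $(3l-i2^j)2^{-j}$. So they lie in $2^{-j}\mathbb Z$, and no such point serves two values of $i$. For $I\in\mathscr G$ of length $2^{-j-2}$, let $I^i$ be the interval of generation $j$ in $\mathscr D^i$ containing $I$. Then $|I^i|=12|I|$ and $I^i\subset I^*$. Since $3I$ contains at most one point of $2^{-j}\mathbb Z$, we have $3I\subset I^i$ for at least two values of $i$.

The median of three numbers lies between any two of them. We can therefore choose $P_I$ as a convex combination of the polynomials $P^i_{I^i}$ for those two values of $i$, in such a way that $P_I^{(n)}$ is the median of $z^0_{I^0},z^1_{I^1},z^2_{I^2}$. Convexity gives (2.12).

The median is $1$-Lipschitz in each variable. If $I\sim I'$, then $I^i$ and $I'^i$ are equal, or parent and child, or adjacent and of equal length. For (2.13) it thus remains to bound $\sum|J|\,|z^i_J-z^i_{J'}|$ over adjacent pairs of equal length in $\mathscr D^i$.

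If $e$ is the common endpoint, then $|z^i_J-z^i_{J'}|\le\sum_K|z^i_K-z^i_{\widehat K}|$, where $K\in\mathscr D^i$ contains $J$ or $J'$ and has endpoint $e$. A given $K$ occurs for at most two pairs of each length $|J|\le|K|$. Its total weight is at most $4|K|$, and (2.7) concludes. □

**Lemma 2.10.** *If* (ii) *holds, then $f$ is weakly decomposable along every $y\in\mathrm C^\beta$.*

**Proof.** We may assume that $y$ is not constant and that it sweeps its whole range affinely during some time interval. Indeed, we can compress the given path into $[0,\frac12]$, append a piecewise affine path, and restrict the decomposition afterwards.

The nondecreasing rearrangement $u$ of $y$ is then Lipschitz. By Ryff's theorem [19], $y=u\circ\phi$ a.e. for a measure-preserving map $\phi$ of $[0,1]$. Take $P_I$ and $a_k(I)$ from Lemma 2.9.

*Counting crossings.* Let $I\in\mathscr G$ and $\tau=\ell_u(I^*)^{1/\beta}$, and suppose $\tau>0$. Choose $v<w$ in $I^*$ that attain at least half of the supremum defining $\ell_u(I^*)$. A *crossing* is a component of $\{t:u_v<y_t<u_w\}$ at whose endpoints $y$ takes both values $u_v$ and $u_w$. Each crossing has length at least $c(u_w-u_v)^{1/\beta}$, and their total length is at most $w-v$. Hence the set $Z_I$ of their midpoints has at most $C|I|/\tau$ elements. Every interval $T$ with $y(T)\supset u(I^*)$ meets $Z_I$.

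Define

$$b_I(t)=\sum_{k<\gamma}a_k(I)\operatorname{dist}(t,Z_I)^{-\sigma_k}.$$

Splitting according to whether the distance exceeds $\tau$, we obtain, for any fixed dilate $CI$,

$$\int_{\phi^{-1}(CI)}b_I\le C'|I|\sum_{k<\gamma}\tau^{-\sigma_k}a_k(I)=C'|I|\sum_{k<\gamma}\ell_u(I^*)^{k-\gamma}a_k(I). \tag{2.14}$$

If $\tau=0$, then $a_k(I)=0$ for $k<\gamma$ by (2.12), and we put $b_I=0$.

*Chains.* For a nondegenerate closed interval $H\subset[0,1]$, let $I(H)$ be the leftmost among the longest dyadic intervals $I$ with $I^*\subset H$. Then $|H|/48<|I(H)|\le|H|/23$. If $H'\subset H$, we can join $I(H)$ to $I(H')$ by a chain of distinct neighbours $I$ satisfying

$$I^*\subset H,\qquad |I(H')|\le|I|\le|I(H)|,\qquad H'\subset CI,$$

with an absolute constant $C$. When $|H|\le2|H'|$, descend from $I(H)$ through children to the length of $I(H')$, then move sideways. In general, interpolate between $H$ and $H'$ by nested intervals with length ratios at most $2$, concatenate the chains and erase loops.

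*The decomposition.* For $T\in\mathscr D$, the interval $H(T)=u^{-1}(y(T))$ has length at least $|T|$ and contains $\phi(t)$ for a.e. $t\in T$. Put

$$R_T=P_{I(H(T))},\qquad Q_{[0,1]}=R_{[0,1]},\qquad Q_T=R_T-R_{\widehat T}.$$

Expand $Q_T$ along the chain associated with $H(T)\subset H(\widehat T)$, and let $I\sim I'$ be one of its steps. The set $y(\widehat T)$ contains $u(I^*)$ and $u(I'^*)$. So, for $t\in T$, the distances from $t$ to $Z_I$ and $Z_{I'}$ are at most $2|T|$, whenever these sets are defined. Also, (2.2) gives $\|\cdot\|_T\le C\|\cdot\|_{u_r,|T|}$ for $r\in3I\cap3I'$. Averaging over $r$ yields

$$|T|^{-1}\|P_I-P_{I'}\|_T\le C\big(b_I(t)+b_{I'}(t)+\mathbf 1_{\{\kappa=0\}}|P_I^{(n)}-P_{I'}^{(n)}|\big),\qquad t\in T. \tag{2.15}$$

Fix $t$ outside a null set and write $I_j=I(H(T_j(t)))$. The lengths $|I_j|$ do not increase. While the length stays the same, $I_j$ can only move to the right, and $CI_j$ contains $\phi(t)$. So it moves a bounded number of times at each length.

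The chain for $T_j(t)$ has no step if $I_j=I_{j-1}$, and otherwise uses only lengths between $|I_j|$ and $|I_{j-1}|$. It follows that a given step $I\sim I'$ occurs for boundedly many $j$, and only when $\phi(t)\in CI\cap CI'$. By (2.15),

$$\sum_{T\ne[0,1]}\|Q_T\|_T=\int_0^1\sum_{j\ge1}2^j\|Q_{T_j(t)}\|_{T_j(t)}\,\mathrm dt\le C\sum_I\int_{\phi^{-1}(CI)}b_I+C\,\mathbf 1_{\{\kappa=0\}}\sum_{I\sim I'}|I||P_I^{(n)}-P_{I'}^{(n)}| .$$

This is finite by (2.12)–(2.14).

*Identification of the sum.* For a.e. $t$, the polynomials $P_{I_j}$ converge to $R=\sum_TQ_T\mathbf 1_T(t)$. Since $u(I_j^*)\subset y(T_j(t))$, we have $a_k(I_j)\to|(f-R)^{(k)}(y_t)|$. It remains to see that this limit is $0$ for $k<\gamma$.

If $|I_j|\not\to0$, then $I_j$ is eventually constant. In that case $u$ is constant on $I_j^*$ and $a_k(I_j)=0$. For the other case, note that $\ell_u$ is bounded, so (2.12) gives $\sum_I|I|a_k(I)<\infty$. Therefore $\sum_Ia_k(I)\mathbf 1_{CI}(\phi(t))<\infty$ for a.e. $t$. For such $t$, $|I_j|\to0$ implies $a_k(I_j)\to0$. □

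**Proof of Theorem 2.4.** Lemmas 2.6 and 2.8 show that (i) implies (ii). Assume (ii). By Lemmas 2.10 and 2.7(b), $f$ is decomposable along every path. By Lemma 2.5(a), $\mathcal J_\varepsilon$ converges uniformly, and it does not involve $\nu$. It remains to prove that (2.8) tends to $0$ when $\kappa>0$. In that case $E(y)<\infty$ for all $y\in\mathrm C^\beta$, by Lemma 2.5(b).

We first show that $g=f^{(n)}$ is locally $\kappa$-Hölder. Otherwise there are points $a$ and $a_i\ne b_i$, $i\ge1$, with

$$|g(b_i)-g(a_i)|\ge4^i|b_i-a_i|^\kappa,\qquad |a_i-a|,\ |b_i-a_i|\le2^{-(i+3)\beta}.$$

Put $h_i=|b_i-a_i|^{1/\beta}$ and $y_0=a$. On the first and last quarters of $[2^{-i},2^{1-i}]$, let $y$ move affinely from $a$ to $a_i$ and from $a_i$ to $a$, respectively. On the middle half, let it perform $\lfloor2^{-i-3}/h_i\rfloor$ cycles and then stay at $a_i$. A cycle has four phases of duration $h_i$: rest at $a_i$, move affinely to $b_i$, rest, and return. This path is $\beta$-Hölder. Each cycle contributes at least $c4^ih_i$ to the term $k=n$ of $E(y)$. Hence $E(y)\ge c\sum2^i=\infty$, a contradiction.

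Now fix any $y\in\mathrm C^\beta$. The functions

$$\rho_{s,\varepsilon}(v)=\varepsilon^{-\beta\gamma}(f-F_s)(y_{s+\varepsilon v}),\qquad v\in[0,1],$$

are uniformly bounded and equicontinuous, because $f$ is locally $\mathscr C^\gamma$ and $y$ is $\beta$-Hölder. The term $k=0$ of $E(y)$ shows that, for a.e. $s$,

$$\int_0^1|\rho_{s,\varepsilon}(v)|\,\mathrm dv\le\int_s^{s+\varepsilon}\frac{|(F_t-F_s)(y_t)|}{(t-s)^{1+\sigma_0}}\,\mathrm dt\longrightarrow0 .$$

By equicontinuity, $\|\rho_{s,\varepsilon}\|_\infty\to0$ for a.e. $s$. The segment $[y_s,y_{s+\varepsilon}]$ lies in $y([s,s+\varepsilon])$, so (2.8) is at most $C\int_0^1\|\rho_{s,\varepsilon}\|_\infty\,\mathrm ds$. This tends to $0$ by dominated convergence. □

## 3. Besov integrands in the case $d\ge1$

Bourgain, Brezis and Mironescu [2] bounded the circulation of a field along a closed rectifiable curve by its norm in the critical space $W^{1,3}(\mathbb R^3)$. For Hölder maps, De Lellis and Inauen [3] obtained Sobolev bounds on the Brouwer degree, strictly below the critical line. For our integrals the whole Besov scale, including the critical line, can be described. We use the standard descriptions and embeddings of the spaces $B^\mu_{p,q}$ in Triebel [20].

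**Theorem 3.1.** *Let $\alpha,\beta\in(0,1)$, $d\ge1$, $\mu>0$ and $1\le p,q\le\infty$. Every function in $\mathscr C^n\cap B^\mu_{p,q}(\mathbb R^d)$ is admissible if and only if one of the following holds:*

- *$\mu>\gamma+d/p$;*
- *$\mu=\gamma+d/p$ and $q=1$;*
- *$\mu=\gamma+d/p$, both $p$ and $q$ are finite, and $\gamma$ is not an integer.*

*In these cases $\mathcal I_\varepsilon$ converges uniformly.*

The first two cases are what sewing arguments lead one to expect, and we include their short proof for completeness. The third comes from a more general statement. For a dyadic cube $K$ of side $r\le1$, let $\omega_K$ be $r^{-\kappa}$ times the oscillation of $f^{(n)}$ on $3K$. Let $\mathcal N_f(\lambda)$ be the number of such cubes, of all sizes together, with $\omega_K>\lambda$.

**Lemma 3.2.** *Suppose that $\gamma$ is not an integer, that $f\in\mathscr C^n(\mathbb R^d)$ and that*

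$$\int_0^\infty\log\big(1+\mathcal N_f(\lambda)\big)\,\mathrm d\lambda<\infty. \tag{3.16}$$

*Then $\mathcal I_\varepsilon$ converges uniformly for all $(x,y,A)$.*

**Proof.** Since $\mathcal N_f(\lambda)$ is finite for all $\lambda>0$, the modulus of continuity of $f^{(n)}$ is $o(r^\kappa)$. By (2.8) and Lemma 2.5, it suffices to prove $E(y)<\infty$.

Let $m_\lambda(a,r)$ count the cubes with $\omega_K>\lambda$ whose centres lie in the ball $B(a,r)$. Fix an integer $L$ with $2^L\ge2+\sqrt d$, and define

$$\rho_j(a)=3\int_0^\infty\log\frac{1+m_\lambda(a,2^{L-j})}{1+m_\lambda(a,2^{-2-j})}\,\mathrm d\lambda,\qquad j\ge0 .$$

The sum over $j$ telescopes. Thus $\sum_j\rho_j(a)$ is at most $3(L+2)$ times the integral (3.16), for every $a$.

Suppose that $2^{-j-1}<|a-b|\le2^{-j}$, and let $K\ni a$ have side $2^{-j}$. The balls of radius $2^{-2-j}$ about $a$ and $b$ are disjoint. Both of them, and the centre of $K$, lie in $B(a,2^{L-j})\cap B(b,2^{L-j})$. Let $\lambda<\omega_K$, and let $m$ be the smaller of the counts in the two small balls. At the corresponding point, the fraction above is at least

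$$\frac{1+\max(1,2m)}{1+m}\ge\frac32 .$$

Integrating in $\lambda$ gives $\omega_K\le\rho_j(a)+\rho_j(b)$.

Consider the pairs $(s,t)$ with $2^{-j-1}<|y_t-y_s|\le2^{-j}$. They satisfy $|t-s|\ge c2^{-j/\beta}$. By Taylor's formula, the integrand of $E(y)$ at such a pair is at most

$$C\big(\rho_j(y_s)+\rho_j(y_t)\big)2^{-j\kappa}|t-s|^{-1-\beta\kappa}.$$

Since $\kappa>0$, these pairs contribute at most $C\int_0^1\rho_j(y_s)\,\mathrm ds$, which is summable in $j$. The pairs with $|y_t-y_s|>1$ stay away from the diagonal and contribute a finite amount. □

**Proof of Theorem 3.1.** *Sufficiency.* In the first two cases $f\in B^\gamma_{\infty,1}$. Its Littlewood–Paley blocks satisfy $\|f_j^{(k)}\|_\infty\le\eta_j2^{j(k-\gamma)}$ for $k\le n+1$, with $\sum\eta_j<\infty$. In particular $f^{(n)}$ has modulus of continuity $o(r^\kappa)$.

Let $F^j_t$ be the Taylor polynomial of $f_j$ at $y_t$. Put $Q_T=F^j_{\min T}$ when $|T|=2^{-\lceil j/\beta\rceil}$, and $Q_T=F^j_{\min T}-F^j_{\min\widehat T}$ for shorter $T$. Then $F^j=\sum Q_T\mathbf 1_T$ and

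$$\|Q_T\|_T\le C\eta_j|T|\,(2^j|T|^\beta)^{n+1-\gamma}.$$

Hence $\|F^j\|_{\mathscr A}\le C\eta_j$. So $f$ is decomposable, and Lemma 2.5(a) and (2.8) apply.

In the third case, choose a finite $m\ge\max(p,q,2)$ with $\kappa+d/m<1$. By Besov embedding, $g=f^{(n)}\in B^{\kappa+d/m}_{m,m}$. This means in particular that

$$\Phi(a,b)=|g(a)-g(b)|^m|a-b|^{-2d-m\kappa}$$

is integrable. We use the embedding $W^{\kappa/2+d/m,m}\subset\mathscr C^{\kappa/2}$ on a cube [4, Theorem 8.2]. After scaling it gives, for $K$ of side $r$,

$$\omega_K^m\le C\iint_{3K\times3K}\Phi(a,b)\,(|a-b|/r)^{m\kappa/2}\,\mathrm da\,\mathrm db .$$

Summing over $K$, we find $\sum_K\omega_K^m\le C\iint\Phi$. Thus $\mathcal N_f(\lambda)\le C\lambda^{-m}$, and Lemma 3.2 applies.

*Necessity.* We have $B^{\gamma+d}_{1,q}\subset B^{\gamma+d/p}_{p,q}$, and $B^{\gamma+d/p}_{p,\infty}\subset B^\mu_{p,q}$ for $\mu<\gamma+d/p$. It is therefore enough to find non-admissible $\mathscr C^n$ functions:

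1. in $\bigcap_{q>1}B^\gamma_{\infty,q}$, when $\kappa>0$;
2. in $B^{\gamma+d}_{1,\infty}$, when $\kappa>0$;
3. in $\bigcap_{q>1}B^{\gamma+d}_{1,q}$, when $\kappa=0$.

Identify $\mathbb R$ with the first coordinate axis. The restriction of an admissible function to $\mathbb R$ is admissible, since any $X$ over a real path acts on polynomials in $d$ variables by restriction. So we only have to violate condition (ii) of Theorem 2.4 on that axis.

*First example.* The lacunary series $f(v)=\sum_{j\ge1}j^{-1}2^{-j\gamma}\cos(2\pi2^jv_1)$ belongs to $B^\gamma_{\infty,q}$ for all $q>1$. Take $u_s=s$, so that $\ell_u(I)=|I|$. The exponential of frequency $2^j$ has mean zero on every dyadic interval of length $2^{-j}$. Whatever the constants $P_I^{(n)}$, we therefore have

$$2^{j\kappa}\sum_{|I|=2^{-j}}\int_I|f^{(n)}-P_I^{(n)}|\ \ge\ 2^{j\kappa}\Big|\int_0^1f^{(n)}(s)\,\mathrm e^{-2\pi \mathrm i2^js}\,\mathrm ds\Big|=\frac cj .$$

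Thus (2.6) fails.

*Preparation for the other examples.* Let $\psi\in\mathscr C^\infty_c$, let $r_l\le1$ be distinct powers of $2$, and let $a_l$ be arbitrary points. Then

$$\Big\|\sum_l\lambda_lr_l^\gamma\,\psi\Big(\frac{\cdot-a_l}{r_l}\Big)\Big\|_{B^{\gamma+d}_{1,q}}\le C\|(\lambda_l)\|_{\ell^q}. \tag{3.17}$$

Indeed, the $L^1$ modulus of smoothness of order $M>\gamma+d$ of the $l$th term, at step $h$, is at most $C|\lambda_l|r_l^{\gamma+d}\min(1,h/r_l)^M$. Young's inequality for sequences then gives (3.17).

Let $M_j$ be the power of $2$ in $[4j^{1/\beta},8j^{1/\beta})$. Call $[0,1]$ the *node* of generation $1$. Cut each node of generation $j$ into $M_j$ equal intervals. The one ending at its midpoint is its *ramp*, and the others are nodes of generation $j+1$. Since $\sum1/M_j<\infty$, the set $\Omega$ of points that lie in nodes of all generations has positive measure.

List the nodes as $D_1,D_2,\dots$, generation by generation, and let $j(i)$ be the generation of $D_i$. Let $u^i$ be $0$ before the ramp of $D_i$, $1$ after it, and affine on it. Put

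$$u=\sum_{i\ge1}\delta_iu^i,$$

where $1=\delta_0>\delta_1>\cdots$ are powers of $2$. They are chosen successively, each so small that the estimates below hold and that $u$ is Lipschitz.

On $D_i$, every $u^l$ with $l<i$ is constant, equal to $0$ or $1$. Let $c_i$ be the value of $\sum_{l<i}\delta_lu^l$ there. For fast enough decay, the $i$th term dominates the Hölder seminorm on $D_i$, so

$$u(D_i)\subset[c_i,c_i+2\delta_i],\qquad \ell_u(D_i)\le2M_{j(i)}^\beta\delta_i\le16\,j(i)\,\delta_i. \tag{3.18}$$

For $s$ in the first quarter of $D_i$, write $s'=s+\frac34|D_i|$. Then $u^i_s=0$ and $u^i_{s'}=1$.

*Second example.* Let $\psi$ equal $v_1^n/n!$ within distance $\frac18$ of the point $1$ of the axis, and vanish beyond distance $\frac14$. Set

$$f=\sum_i\delta_i^\gamma\,\psi\big((\cdot-c_i)/\delta_i\big).$$

This function is $\mathscr C^n$ because $\kappa>0$, and it lies in $B^{\gamma+d}_{1,\infty}$ by (3.17).

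For $l<i$, the function $(u-c_l)/\delta_l$ stays within $\frac18$ of an integer on $D_i$. So the $l$th term of $f^{(n)}\circ u$ is constant on $D_i$. The $i$th term changes by $\delta_i^\kappa$ between $s$ and $s'$. The later terms change by at most $C\sum_{l>i}\delta_l^\kappa\le\delta_i^\kappa/2$. Therefore

$$\int_{D_i}|f^{(n)}(u_s)-z|\,\mathrm ds\ge\tfrac18|D_i|\delta_i^\kappa\qquad\text{for every }z\in\mathbb R .$$

By (3.18), the series (2.6) is at least $c|\Omega|\sum_jj^{-\kappa}=\infty$.

*Third example.* Now $\gamma=n$. Let $\psi$ equal $v_1^n/n!$ on the unit ball and vanish outside the ball of radius $2$. Let $V_i$ be the set of values of $\sum_{l<i}\delta_lu^l$ outside the first $i-1$ ramps. It consists of $i$ points of $\delta_{i-1}\mathbb Z$, and each point of $V_{i+1}$ is within $\delta_i$ of $V_i$. Put

$$f_i=2^{-i}\sum_{a\in V_i}\sum_{l=1}^{2^i}(2^l\delta_i)^n\,\psi\Big(\frac{\cdot-a}{2^l\delta_i}\Big),$$

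and require $2^{2^i+1}\delta_i\le4^{-i}\delta_{i-1}$. Then $f_i$ is supported in disjoint balls of radius $4^{-i}\delta_{i-1}$ about the points of $V_i$, and $|f_i^{(n)}|\le C$. Moreover $f_i=(v_1-a)^n/n!$ on each ball $B(a,2\delta_i)$, and the union of these balls contains the support of $f_{i+1}$. Define

$$f=\sum_{i\ge1}(\zeta_i-\zeta_{i-1})f_i,\qquad \zeta_0=0,\qquad \zeta_i=\frac{(-1)^{j(i)}}{\log(j(i)+1)} .$$

By (3.17), the norm of $f_i$ in $B^{\gamma+d}_{1,q}$ is at most $Ci2^{-i(1-1/q)}$. So $f$ belongs to this space for every $q>1$.

At any point, a finite block of the series of $n$th differentials telescopes up to its last nonzero term, because the supports are nested. A block starting at $i_0$ is thus bounded by $C\sup_{i\ge i_0-1}|\zeta_i|$, which tends to $0$. The series of lower differentials converge normally. Hence $f\in\mathscr C^n$.

On $[c_i,c_i+2\delta_i]$ we have $f^{(n)}=\zeta_i$ outside the support of $f_{i+1}$, which meets the axis in a set of length at most $2^{-i}\delta_i$. Since $u_{s'}-u_s\ge\delta_i$, every $P\in\mathscr P$ satisfies

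$$\big|(f-P)^{(n-1)}(u_{s'})-(f-P)^{(n-1)}(u_s)\big|\ge\delta_i\big(|\zeta_i-P^{(n)}|-C2^{-i}\big).$$

Suppose that (2.6) and (2.7) hold. The terms $k=n-1$ of (2.6), together with (3.18), give $\sum_i|D_i|\,j(i)^{-1}|\zeta_i-P_{D_i}^{(n)}|<\infty$. For $t\in\Omega$, let $z_j=P_D^{(n)}$, where $D$ is the node of generation $j$ containing $t$. For a.e. such $t$ we obtain

$$\sum_j\frac1j\Big|z_j-\frac{(-1)^j}{\log(j+1)}\Big|<\infty,\qquad\sum_j|z_{j+1}-z_j|<\infty,$$

the second bound coming from (2.7). By the triangle inequality, these imply $\sum_j1/(j\log(j+1))<\infty$, which is false. □

***Remarks 3.3.*** (a) Condition (3.16) cannot be replaced by $\log(1+\mathcal N_f(\lambda))=O(1/\lambda)$. After multiplication by a smooth cutoff, the first example has $\omega_K\le C/(j+1)$ on cubes of side $2^{-j}$, and so satisfies this weaker bound.

(b) Let $\alpha=\beta$, let $y$ carry a weakly geometric $\alpha$-Hölder rough path, and let $x$ be a coordinate of $y$. The rough integrals of polynomials define an element $X$ of $\mathfrak X(y)$. For $f$ of Hölder regularity greater than $\gamma$, the rough integral over $[s,t]$ equals $X_{st}(F_s)+o(t-s)$, so it agrees with the limit of (2.5). When $1/\alpha$ is not an integer, Theorem 3.1 therefore extends the integral of [14] to one-forms with coefficients in $B^{1/\alpha-1+d/p}_{p,q}$, for all finite $p$ and $q$.

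(c) The proof of Theorem 2.4 uses the order of the real line. We do not know a comparable description of all admissible functions when $d\ge2$.

## References

[1] Bouafia, P. (2024). Young integration with respect to Hölder charges. arXiv:2401.15423.

[2] Bourgain, J., Brezis, H. and Mironescu, P. (2004). $H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation. *Publ. Math. Inst. Hautes Études Sci.* **99** 1–115.

[3] De Lellis, C. and Inauen, D. (2017). Fractional Sobolev regularity for the Brouwer degree. arXiv:1702.02075.

[4] Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012). Hitchhiker's guide to the fractional Sobolev spaces. *Bull. Sci. Math.* **136** 521–573.

[5] Feyel, D. and de La Pradelle, A. (2006). Curvilinear integrals along enriched paths. *Electron. J. Probab.* **11** 860–892.

[6] Friz, P.K. and Seeger, B. (2021). Besov rough path analysis. With an appendix by P. Zorin-Kranich. arXiv:2105.05978.

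[7] Gomes, A., Ohashi, A., Russo, F. and Teixeira, A. (2021). Rough paths and regularization. arXiv:2106.08054.

[8] Gradinaru, M., Nourdin, I., Russo, F. and Vallois, P. (2005). $m$-order integrals and generalized Itô's formula; the case of a fractional Brownian motion with any Hurst index. *Ann. Inst. H. Poincaré Probab. Statist.* **41** 781–806.

[9] Gubinelli, M. (2004). Controlling rough paths. *J. Funct. Anal.* **216** 86–140.

[10] Hairer, M. and Labbé, C. (2017). The reconstruction theorem in Besov spaces. *J. Funct. Anal.* **273** 2578–2618.

[11] Hinz, M., Tölle, J.M. and Viitasaari, L. (2025). Variability and the existence of rough integrals with irregular coefficients. *Electron. Commun. Probab.* **30** 1–12.

[12] Koskela, P., Yang, D. and Zhou, Y. (2011). Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings. *Adv. Math.* **226** 3579–3621.

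[13] Lerner, A.K. and Nazarov, F. (2019). Intuitive dyadic calculus: the basics. *Expo. Math.* **37** 225–265.

[14] Lyons, T.J. (1998). Differential equations driven by rough signals. *Rev. Mat. Iberoamericana* **14** 215–310.

[15] Lyons, T.J. and Victoir, N. (2007). An extension theorem to rough paths. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **24** 835–847.

[16] Nourdin, I. and Simon, T. (2007). Correcting Newton–Côtes integrals by Lévy areas. *Bernoulli* **13** 695–711.

[17] Ohashi, A. and Russo, F. (2022). Rough paths and symmetric-Stratonovich integrals driven by singular covariance Gaussian processes. arXiv:2206.06865.

[18] Russo, F. and Vallois, P. (1993). Forward, backward and symmetric stochastic integration. *Probab. Theory Related Fields* **97** 403–421.

[19] Ryff, J.V. (1970). Measure preserving transformations and rearrangements. *J. Math. Anal. Appl.* **31** 449–458.

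[20] Triebel, H. (1983). *Theory of Function Spaces.* Basel: Birkhäuser.

[21] Young, L.C. (1936). An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* **67** 251–282.
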